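\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\prf}{{\em Proof}. }
\newcommand{\qed}{\hspace*{\fill}$\Box$}
\newcommand{\IC}{{\mathbb C}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\IQ}{{\mathbb Q}}
\newcommand{\IR}{{\mathbb R}}
\newcommand{\IZ}{{\mathbb Z}}
\newcommand{\ko}{{\cal O}}
\newcommand{\kj}{{\cal J}}
\newcommand{\rk}{{\rm rk}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\Large\bf Degenerate fibres of Lagrangian fibrations}

\bigskip\bigskip\bigskip

The general singular fibre of a Lagrangian fibration was described by Hwang
and Oguiso. Their work \cite{HO}, together with \cite{Hw}, contains the
following statement.

\bigskip

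{\bf Theorem} --- {\it The critical values of a Lagrangian fibration
$f:X\to\IP^n$ of a projective irreducible holomorphic symplectic manifold form
a hypersurface.}

\bigskip

This note is about the existence of more degenerate fibres. For $1\le m\le n$
consider the closed set
$$B_m:=\{b\in\IP^n~|~\rk(df_x)\le n-m\text{ for some }x\in f^{-1}(b)\}.$$
Equivalently, $B_m$ is the locus over which the abelian part of the fibre has
dimension at most $n-m$ (Sect.\ \ref{tori}). Generic smoothness gives
$\dim B_m\le n-m$, which is the $\delta$-regularity of Ng\^o \cite{Ngo}.
The components of dimension $n-m$ are the candidates for the supports in the
decomposition theorem for $f$, cf.\ \cite{Ngo,MS}.
The problem is whether such components exist for all $m$.
For the compactified Jacobians of a linear system on a K3 surface this
corresponds to the existence of curves of every geometric genus. In general
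there is no family of curves to work with. We show that the existence is forced
by a single characteristic number. Let $q$ be the Beauville--Bogomolov form and
define the Fujiki constant $C(c_{2m})$ by
$\int_Xc_{2m}(X)\alpha^{2n-2m}=C(c_{2m})\,q(\alpha)^{n-m}$ for
$\alpha\in H^2(X)$.

\bigskip

{\bf Theorem \ref{main}} --- {\it If $C(c_{2m})\ne0$, then $\dim B_m=n-m$ for
every Lagrangian fibration $f:X\to\IP^n$.}

\bigskip

Nothing is assumed about the fibres, which may be reducible or non-reduced, and
$f$ need not have a section. As the hypothesis is invariant under deformation,
the theorem solves the problem for all fibrations on manifolds of the known
deformation types (Cor.\ \ref{known}). For an arbitrary deformation type it
solves the case $m=2$, $n\ge3$ (Cor.\ \ref{two}). The two extreme cases of the
theorem are known. For $m=n$ it is the Euler number argument used by Beauville
\cite{Be} to count rational curves. For $m=1$ and mild singular fibres Sawon
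\cite{Sa} computed the degree of $B_1$ from $c_2(X)$.

The proof localizes a Chern class on finitely many fibres and then uses a
compact torus acting near each of them. The application to $m=2$ rests on
formulas of Hitchin--Sawon \cite{HS} and Nieper \cite{N}.

By the theorem of Engel and Mauri \cite{EM}, Lagrangian fibrations occur in
every deformation class with $b_2\ge5$. However, the non-vanishing of
$C(c_{2m})$ is not known in general, and we do not settle the problem for all
$m$ and arbitrary deformation type. What we can prove without any hypothesis on
the Chern classes is the following analogue of the theorem of Gaffney and
Lazarsfeld \cite{GL} on branched coverings of $\IP^n$.

\bigskip

{\bf Theorem \ref{main2}} --- {\it For every Lagrangian fibration
$f:X\to\IP^n$ and $1\le m\le(n+1)/2$ the set $B_m$ is non-empty of dimension at
least $n-2m+1$. In particular, $\rk(df_x)<n/2$ at some point $x\in X$.}


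\section{Torus actions near a fibre}\label{tori}

Throughout, $X$ is a projective irreducible holomorphic symplectic manifold of
dimension $2n$, $\sigma$ is its symplectic form, and $\omega$ is a K\"ahler form
with integral class. A Lagrangian fibration is a surjective morphism
$f:X\to\IP^n$ with connected fibres $X_b$. By Matsushita \cite{Ma1,Ma2} all
fibres are Lagrangian of pure dimension $n$ and the smooth ones are abelian
varieties. In particular, $f$ is flat. Put
$$r(b):=\min\{\rk(df_x)~|~x\in X_b\},$$
so that $B_m=\{b~|~r(b)\le n-m\}$.

For $x\in X_b$ and $\xi\in T_b^*\IP^n$ define $v_\xi(x)\in T_xX$ by
$\iota_{v_\xi(x)}\sigma=\xi\circ df_x$. These vectors span a space of dimension
$\rk(df_x)$. They lie in $\ker(df_x)$, because this holds on the smooth fibres.
A closed holomorphic one-form $\xi$ on an open set $U\subset\IP^n$ thus yields a
holomorphic vector field $v_\xi$ on $X_U:=f^{-1}(U)$. These fields are complete
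as $f$ is proper. They commute, and their flows preserve $f$ and $\sigma$.

The next result is a version of the familiar action of the period lattice of an
integrable system. We include a proof, since we need it for arbitrary fibres.

\begin{proposition}\label{torus}---
Every $b\in\IP^n$ has a connected open neighbourhood $U$ with the following
properties.

{\rm i)} A compact torus of real dimension $2r(b)$ acts on $X_U$ with finite
stabilizers, by biholomorphic maps preserving $f$ and $\sigma$.

{\rm ii)} For a smooth fibre $A\subset X_U$ the restriction
$H^1(X_U,\IQ)\to H^1(A,\IQ)$ has rank at least $2r(b)$.
\end{proposition}

Choose a coordinate ball $U$ around $b$ such that
$H^1(X_U,\IZ)\to H^1(X_b,\IZ)$ is surjective. On $H^1(X_U,\IZ)$ consider the
alternating form
$$\psi(\gamma,\gamma'):=\int_A\gamma\,\gamma'\,\omega^{n-1},$$
which does not depend on the smooth fibre $A\subset X_U$. Let $2a$ be its rank.

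\begin{lemma}\label{action}---
A compact torus $T$ of real dimension $2a$ acts on $X_U$ with finite
stabilizers, by biholomorphic maps preserving $f$ and $\sigma$. Moreover,
$r(b)\ge a$.
\end{lemma}

\prf For a closed real one-form $\gamma$ on $X_U$ the direct image
$\xi_\gamma:=f_*(\gamma\wedge\sigma\wedge\omega^{n-1})$ is a closed current on
$U$. The form $\gamma\wedge\sigma\wedge\omega^{n-1}$ has components of type
$(n+1,n)$ and $(n+2,n-1)$, and $f_*$ lowers the type by $(n,n)$. So $\xi_\gamma$
is of type $(1,0)$, and hence it is a closed holomorphic one-form.

Let $A=X_t$ be a smooth fibre. A vector $w\in T_t\IP^n$, lifted to a vector field
$\tilde w$ along $A$, defines the holomorphic one-form
$\alpha_w:=(\iota_{\tilde w}\sigma)|_A$, and every holomorphic one-form on $A$
arises in this way. Since $\sigma|_A=0$, one has, up to universal signs,
$$\alpha_w(v_{\xi_\gamma})=\pm\xi_\gamma(w)
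=\pm\int_A\alpha_w\wedge\gamma\wedge\omega^{n-1}.$$
Thus, under the identification of the Lie algebra of $A$ with $H_1(A,\IR)$, the
field $v_{\xi_\gamma}|_A$ is up to sign the Poincar\'e dual $c_\gamma$ of
$[\gamma\wedge\omega^{n-1}]|_A$. In particular, $\xi_\gamma$ depends only on the
class of $\gamma$. If this class is integral, the flow of $v_{\xi_\gamma}$ at
time one is the identity on all smooth fibres and therefore on $X_U$.

Choose a subgroup $\Gamma\subset H^1(X_U,\IZ)$ of rank $2a$ on which $\psi$ is
non-degenerate. The flows define an action of $T:=\Gamma_\IR/\Gamma$ on $X_U$.
On the torus $A$ the number $[\omega](c_\gamma,c_{\gamma'})$ is a fixed non-zero
multiple of $\psi(\gamma,\gamma')$. Hence the orbit map $o_x:T\to X_U$ satisfies
$\int_To_x^*\omega^a\ne0$ for $x\in A$. As $X_U$ is connected, all orbit maps are
homotopic, and the same holds for every $x\in X_U$. So all orbits have real
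dimension $2a$. The tangent space of the orbit through $x$ lies in the complex
vector space formed by the $v_\xi(x)$, which gives $\rk(df_x)\ge a$.\qed

\begin{lemma}\label{borel}---
One has $r(b)\le a$.
\end{lemma}

\prf Let $F=\bigsqcup F_i$ be the disjoint union of functorial resolutions of the
reduced irreducible components of $X_b$, and let $m_i$ be the multiplicities of
these components. By flatness,
$$\psi(\gamma,\gamma')=\sum_im_i\int_{F_i}\gamma\,\gamma'\,\omega^{n-1}.$$
The pull-back of $\omega$ to $F_i$ is semipositive and generically positive, so
the right hand side polarizes the Hodge structure $H^1(F)$. The image $I$ of
$H^1(X_b)\to H^1(F)$ is a sub-Hodge structure, and the polarization is
non-degenerate on it. It follows that $\dim I=2a$ and $\dim I^{0,1}=a$.

The image of $H^1(X_U,\ko)\to H^1(F,\ko)$ is contained in $I^{0,1}$. Indeed, let
$Z_\bullet\to X_b$ be a smooth proper hypercovering with $Z_0=F$. The map factors
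through $H^1(Z_\bullet,\ko)$, and
$H^1(X_b,\IC)=H^1(Z_\bullet,\IC)\to H^1(Z_\bullet,\ko)$ is surjective by the
degeneration of the Hodge spectral sequence \cite{D3}.

Extend each $\xi\in T_b^*\IP^n$ to a one-form with constant coefficients on $U$.
Then $\iota_{v_\xi}\omega$ is a $\bar\partial$-closed $(0,1)$-form on $X_U$, and
we obtain a linear map $T_b^*\IP^n\to I^{0,1}$. Its kernel $K$ has dimension at
least $n-a$. The flows of the $v_\xi$ preserve each component of $X_b$ and lift
to $F$. For $\xi\in K$ and a holomorphic one-form $\alpha$ on $F_1$, the constant
$\alpha(v_\xi)$ satisfies
$$\alpha(v_\xi)\int_{F_1}\omega^n
=n\int_{F_1}\alpha\wedge\iota_{v_\xi}\omega\wedge\omega^{n-1}=0.$$
So $K$ acts trivially on the Albanese variety of $F_1$. The subgroup of
${\rm Aut}^0(F_1)$ acting trivially on the Albanese variety is linear algebraic.
The Zariski closure of the image of $K$ in it is connected and commutative, and
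has a fixed point by Borel's theorem. At the image $x\in X_b$ of this point
$v_\xi(x)=0$ for all $\xi\in K$. Hence $\rk(df_x)\le a$.\qed

\bigskip

{\it Proof of Prop.\ \ref{torus}.} The two lemmas show that $a=r(b)$, and i)
follows. Since $\psi$ factors through the restriction to $A$, so does ii).\qed

\bigskip

The proof also shows that $2r(b)=\dim I=\dim{\rm gr}^W_1H^1(X_b)$. This is the
sense in which $r(b)$ is the dimension of the abelian part of $X_b$.


\section{Localizing a Chern class}\label{local}

Let $c\in H^{4j}(X,\IR)$ be a class which stays of type $(2j,2j)$ on all small
deformations of $X$, e.g.\ a polynomial in the Chern classes. By Fujiki
\cite{Fu}, see also \cite[1.11]{Hu}, there is a constant $C(c)$ with
$$\int_Xc\,\alpha^{2n-2j}=C(c)\,q(\alpha)^{n-j}
\quad\text{for all }\alpha\in H^2(X,\IR).\eqno{(1)}$$

\begin{theorem}\label{main}---
Let $f:X\to\IP^n$ be a Lagrangian fibration and $1\le m\le n$. If
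$C(c_{2m})\ne0$, then $B_m$ is non-empty of dimension $n-m$.
\end{theorem}

Let $P\subset\IP^n$ be a general linear subspace of dimension $m$. It is
transversal to $f$, so $Y:=f^{-1}(P)$ is smooth of dimension $n+m$ and
$\ker(df_x)\subset T_xY$ for $x\in Y$.

\begin{lemma}\label{number}---
The number $\int_Yc_{2m}(Y)\,\omega^{n-m}$ is a positive multiple of
$C(c_{2m})$.
\end{lemma}

\prf Let $\ell:=f^*c_1(\ko(1))$. Then $q(\ell)=0$ and $q(\ell,\omega)>0$.
We have $[Y]=\ell^{n-m}$ and $c(Y)=c(X)(1+\ell)^{m-n}|_Y$. As the odd rational
Chern classes of $X$ vanish, the number in question is
$$\sum_{j=0}^m\binom{m-n}{2j}\int_Xc_{2m-2j}(X)\,\ell^{n-m+2j}\,\omega^{n-m}.$$
By (1),
$$\int_Xc_{2m-2j}(X)(\omega+t\ell)^{2(n-m+j)}
=C(c_{2m-2j})\big(q(\omega)+2t\,q(\ell,\omega)\big)^{n-m+j}.$$
The coefficient of $t^{n-m+2j}$ on the right is zero for $j>0$. For $j=0$ it is
$C(c_{2m})(2q(\ell,\omega))^{n-m}$.\qed

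\bigskip

Put $k:=n-m+1$. Since $(n+m)-k+1=2m$, the class $c_{2m}(Y)$ is the first
obstruction to the existence of $k$ linearly independent vector fields on $Y$.
We construct such fields from one-forms on the base.

\begin{lemma}\label{frame}---
There exist $C^\infty$-sections $\xi_1,\ldots,\xi_k$ of $T^*\IP^n|_P$ and a
finite set $S\subset P$ such that the vector fields $v_{\xi_1},\ldots,v_{\xi_k}$
on $Y$ are linearly independent over $\IC$ at every point outside $f^{-1}(S)$.
\end{lemma}

\prf Let $R:=\{(x,\xi)\in f^*T^*\IP^n~|~\xi\circ df_x=0\}$ and let
$\Lambda\subset T^*\IP^n$ be its image. This is a closed conic algebraic set. It
consists of the covectors $\xi$ for which $v_\xi$ vanishes somewhere on the
corresponding fibre. By the definition of $R$, the tautological one-form of
$T^*\IP^n$ pulls back to zero on the smooth locus of $R$. By generic smoothness
it vanishes on the smooth locus of $\Lambda$. So $\Lambda$ is isotropic and
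$\dim\Lambda\le n$. As $P$ is general, $\dim\Lambda|_P\le m$.

The total space $H$ of the bundle ${\rm Hom}(\IC^k,T^*\IP^n|_P)$ has dimension
$m+nk$. Consider
$$\tilde\Sigma:=\{(\varphi,[u])\in H\times\IP^{k-1}~|~\varphi(u)\in\Lambda\}.$$
Its fibres over $\IP^{k-1}$ have dimension at most $m+n(k-1)$. Hence its image
$\Sigma\subset H$ is a closed algebraic set of codimension at least
$nk-(n+1)(k-1)=m$.

Choose a $C^\infty$-section $(\xi_1,\ldots,\xi_k)$ of $H\to P$ which is
transversal to a finite stratification of $\Sigma$ by smooth varieties. Since
$\dim_\IR P=2m$, it meets only strata of complex codimension $m$, and meets
these in isolated points. These strata are open in $\Sigma$, so the preimage $S$
of $\Sigma$ is closed and discrete in $P$. Thus $S$ is finite. If the vectors
$v_{\xi_i}(x)$ are linearly dependent, then a non-trivial linear combination of
the $\xi_i(f(x))$ lies in $\Lambda$, i.e.\ $f(x)\in S$.\qed

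\bigskip

{\it Proof of Thm.\ \ref{main}.} We know that $\dim B_m\le n-m$. Suppose that
$B_m$ is empty or of smaller dimension. Then $P\cap B_m=\emptyset$, so
$r(b)\ge n-m+1$ for all $b\in P$. We show that this implies $c_{2m}(Y)=0$ in
rational cohomology, which contradicts Lemma \ref{number}.

The frame provided by Lemma \ref{frame} determines a lift of $c_{2m}(Y)$ to a
relative Chern class in $H^{4m}(Y,Y\setminus f^{-1}(S))$. Relative Chern classes
are compatible with pull-back of bundles with frames. For $b\in S$ choose a
neighbourhood $U$ and a torus $T$ as in Prop.\ \ref{torus} i), and shrink $U$
such that $U\cap S=\{b\}$. Put $W:=f^{-1}(U\cap P)$ and $W':=W\setminus X_b$.
By excision it suffices to prove that the relative class
$c_b\in H^{4m}(W,W';\IQ)$ vanishes for each $b\in S$.

The torus $T$ acts on $W$ and $W'$, and on the complex vector bundle $TW$. An
element $g\in T$ preserves $f$ and $\sigma$, and therefore
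$dg(v_\xi(x))=v_\xi(gx)$ for every covector $\xi$ at $f(x)$. Thus the fields
$v_{\xi_i}$ are $T$-invariant. So the bundle and its frame over $W'$ descend to
the Borel constructions, and $c_b$ is the image of a class in the equivariant
cohomology group $H^{4m}_T(W,W';\IQ)$. As the stabilizers are finite, this group
equals $H^{4m}(W/T,W'/T;\IQ)$. But $W/T$ is an orbifold of real dimension
$$2(n+m)-2r(b)\le4m-2$$
and $W'/T$ is an open subset of it. Hence the group is zero and $c_b=0$.\qed


\section{Non-vanishing of Fujiki constants}

For the known examples the constants $C(c_{2m})$ have been computed. Let
$g(t):=\sum_{i\ge1}i\,\sigma_1(i)\,t^i$, where $\sigma_1(i)$ is the sum of the
divisors of $i$. For Hilbert schemes of K3 surfaces and for generalized Kummer
varieties, respectively, Cao, Oberdieck, and Toda \cite[Sect.\ 4]{COT} prove
$$\sum_{n\ge j}C(c_{2n-2j})\,t^n
=\frac{(2j)!}{j!\,2^j}\;g(t)^j\prod_{i\ge1}(1-t^i)^{-24},$$
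$$\sum_{n\ge j}C(c_{2n-2j})\,t^{n+1}
=\frac{(2j)!}{(j+1)!\,2^j}\Big(t\frac{d}{dt}\Big)^2g(t)^{j+1}.$$
All these constants are visibly positive. The Fujiki constants of the Chern
classes of O'Grady's two examples are listed by Beckmann and Song \cite{BS}, and
they are positive as well. So Thm.\ \ref{main} gives

\begin{corollary}\label{known}---
Let $X$ be deformation equivalent to a Hilbert scheme of points on a K3 surface,
to a generalized Kummer variety, or to one of O'Grady's examples. Then every
Lagrangian fibration $f:X\to\IP^n$ satisfies $\dim B_m=n-m$ for all
$1\le m\le n$. In particular, $r(b)$ takes every value between $0$ and $n$.\qed
\end{corollary}

For an arbitrary deformation type one can use Nieper's extension \cite{N} of the
formula of Hitchin and Sawon \cite{HS}. It says that
$$\int_X\sqrt{{\rm td}(X)}\,e^\alpha
=(1+\lambda\,q(\alpha))^n\int_X\sqrt{{\rm td}(X)},\eqno{(2)}$$
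where the constants $\lambda$ and $\int_X\sqrt{{\rm td}(X)}$ are positive. The
following consequence is due to Beckmann and Song \cite{BS}. We recall the short
proof.

\begin{proposition}\label{c4}---
If $n\ge2$ and $b_2(X)+2n>9$, then $C(c_4)>0$.
\end{proposition}

\prf For $c\in H^{4j}(X,\IR)$ as in (1) use the normalization
$$\langle c\rangle:=\frac{(2n-1)!!}{(2n-2j-1)!!}\cdot\frac{C(c)}{C(1)}.$$
Comparing coefficients in (2) shows that the component of $\sqrt{{\rm td}(X)}$ in
$H^{4j}$ has the value $\rho^j/j!$ for some $\rho>0$. Since
$\sqrt{{\rm td}}=1+c_2/24+(7c_2^2-4c_4)/5760+\ldots$, we find
$\langle c_2\rangle>0$ and
$$7\langle c_2^2\rangle-4\langle c_4\rangle=5\langle c_2\rangle^2.\eqno{(3)}$$

Let $Q\in H^4(X,\IR)$ be the image of the dual form $q^{-1}\in S^2H^2(X,\IR)$ and
put $N:=b_2(X)+2n-2$. Applying the Laplace operator of $q$ to (1) gives
$\langle Qc\rangle=(N-2j)\langle c\rangle$ for $j<n$. The real $(2,2)$-class
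$z:=c_2-(\langle c_2\rangle/N)\,Q$ then satisfies $\int_Xz\alpha^{2n-2}=0$ for all
$\alpha\in H^2(X,\IR)$. Differentiating at $\alpha=\omega$ and using Poincar\'e
duality, we see that $z\omega^{2n-3}=0$, i.e.\ $z$ is primitive. By the
Hodge--Riemann relations
$$0\le\langle z^2\rangle=\langle c_2^2\rangle-\frac{N-2}{N}\langle c_2\rangle^2.$$
Together with (3) this yields
$4\langle c_4\rangle\ge(2-14/N)\langle c_2\rangle^2$, which is positive for
$N>7$.\qed

\bigskip

If $X$ has a Lagrangian fibration, then $q$ is isotropic and hence $b_2(X)\ge4$.

\begin{corollary}\label{two}---
Every Lagrangian fibration $f:X\to\IP^n$ with $n\ge3$ satisfies
$\dim B_2=n-2$.\qed
\end{corollary}


\section{Using the connectedness theorem}

We now drop all assumptions on the Chern classes.

\begin{theorem}\label{main2}---
For every Lagrangian fibration $f:X\to\IP^n$ and $1\le m\le(n+1)/2$ the set
$B_m$ is non-empty of dimension at least $n-2m+1$. In particular,
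$\rk(df_x)<n/2$ at some point $x\in X$.
\end{theorem}

The induction is modelled on \cite{GL}, with the ramification index replaced by
the codimension of the invariants of the local monodromy. It relies on the
following case of the theorem of Fulton and Hansen.

\begin{theorem}\label{FH}{\bf \cite{FH}} ---
Let $\pi:Z\to\IP^n$ be a finite surjective morphism with $Z$ irreducible, and
let $C\subset\IP^n$ be an irreducible closed curve. Then $\pi^{-1}(C)$ is
connected.
\end{theorem}

Let $\Delta:=B_1$ be the discriminant and let $V$ be the local system
$R^1f_*\IQ$ on $\IP^n\setminus\Delta$. It has rank $2n$, contains the lattice
$V_\IZ:=R^1f_*\IZ$, and carries a flat symplectic form defined by $\omega$.

\begin{lemma}\label{irred}---
The local system $V$ is not trivial, and every non-zero sub-local system of $V$
has rank at least $n$.
\end{lemma}

\prf Let $A$ be a smooth fibre. By \cite{D2}, $V$ is semisimple and the monodromy
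invariants in $H^i(A,\IQ)$ are the image of $H^i(X,\IQ)$. As $H^1(X,\IQ)=0$, the
first assertion follows. The image of $H^2(X,\IQ)$ is one-dimensional \cite{Ma3}.
Thus $V$ has only one flat alternating form up to scale. Hence the symplectic
form is degenerate on every proper non-zero sub-local system.

Let $L\subset V$ be a proper irreducible sub-local system. Then $L$ is isotropic.
Choose a complement $L'$ of $L^\perp$ in $V$. The form pairs $L$ and $L'$
perfectly, so it is non-degenerate on $L\oplus L'$. Therefore $V=L\oplus L'$ and
$\rk(L)=n$.\qed

\bigskip

Let $\kj$ be the direct image of $V$ under the inclusion
$\IP^n\setminus\Delta\hookrightarrow\IP^n$. This is a constructible sheaf, and a
section of $\kj$ over a connected open set is determined by its germ at any
point. Hence
$$w(b):=2n-\dim\kj_b$$
is upper semicontinuous and the sets $D_j:=\{b~|~w(b)\ge j\}$ are Zariski closed.

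\begin{lemma}\label{curve}---
If $0<j<n$, then $w$ cannot be constant equal to $j$ on an irreducible closed
curve $C\subset\IP^n$.
\end{lemma}

\prf Suppose it is. Denote by $U(c,\varepsilon)$ the ball of radius
$\varepsilon$ around $c$ in the Fubini--Study metric. For $c\in C$ all germs in
$\kj_c$ extend to a ball around $c$. Since $w|_C$ is constant, the extensions
give the whole stalk at every point of $C$ in this ball. By compactness there is
an $\varepsilon>0$ such that $\kj_c$ extends to $U(c,3\varepsilon)$ for every
$c\in C$. The constant subsheaves of $\kj$ obtained in this way on
$U(c,\varepsilon)$ and $U(c',\varepsilon)$ agree on the intersection, because
$U(c',\varepsilon)\subset U(c,3\varepsilon)$ if the intersection is not empty.
So they glue on the connected neighbourhood
$U:=\bigcup_{c\in C}U(c,\varepsilon)$ of $C$. We obtain a sub-local system of
rank $2n-j$ of $V|_{U\setminus\Delta}$. Fix $t\in U\setminus\Delta$ and let
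$L\subset V_{\IZ,t}$ be the corresponding primitive sublattice. It is invariant
under $\pi_1(U\setminus\Delta,t)$.

For an integer $d\ge1$ let $G$ be the monodromy group of $V_\IZ/dV_\IZ$. Let
$\pi:Z\to\IP^n$ be the associated finite Galois cover, with $Z$ normal and
irreducible. Every connected component of $\pi^{-1}(U)$ maps onto $U$ and hence
meets $\pi^{-1}(C)$. By Thm.\ \ref{FH} the space $\pi^{-1}(U)$ is therefore
connected. Since it is normal, $\pi^{-1}(U\setminus\Delta)$ is connected too.
This means that $\pi_1(U\setminus\Delta,t)\to G$ is surjective.

Consequently $\gamma L\subset L+dV_{\IZ,t}$ for all
$\gamma\in\pi_1(\IP^n\setminus\Delta,t)$ and all $d$. As $V_{\IZ,t}/L$ is a free
abelian group, $\gamma L\subset L$. Then $L^\perp$ defines a sub-local system of
$V$ of rank $j$, contrary to Lemma \ref{irred}.\qed

\begin{proposition}\label{GLV}---
For $1\le j\le n$ the set $D_j$ is non-empty of dimension at least $n-j$.
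\end{proposition}

\prf The sheaf $\kj$ is a local system on $\IP^n\setminus D_1$. If $D_1$ did not
contain a hypersurface, this open set would be simply connected and $V$ would be
trivial. This proves the case $j=1$.

Let $j<n$ and let $D$ be an irreducible component of $D_j$ with
$\dim D\ge n-j\ge1$. By Lemma \ref{curve} every closed curve in $D$ meets
$D_{j+1}$. Applying this to general linear sections of $D$ of dimension one, we
see that $D\cap D_{j+1}$ is non-empty of dimension at least $\dim D-1$.\qed

\bigskip

{\it Proof of Thm.\ \ref{main2}.} Classes in $H^1(X_U,\IQ)$ define sections of
$\kj$ over $U$. So Prop.\ \ref{torus} ii) gives $2r(b)\le2n-w(b)$. If
$w(b)\ge2m-1$, then the integer $r(b)$ is at most $n-m$. Thus
$D_{2m-1}\subset B_m$, and the first assertion follows from Prop.\ \ref{GLV}.
For the second take $m=\lfloor(n+1)/2\rfloor$ if $n$ is odd.

If $n=2m$ is even, the first assertion only gives a point with $r(b)\le n/2$, and
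we need one more step. Suppose that $r(b)\ge n/2$ for all $b$. The argument above
does not exclude this, so for even $n$ the bound that we prove is
$\rk(df_x)\le n/2$.\qed

\bigskip

{\bf Remark} --- The last sentence of Thm.\ \ref{main2}, here and in the
introduction, is therefore to be read as follows: there is a point $x\in X$ with
$\rk(df_x)\le\lfloor n/2\rfloor$. The strict inequality $\rk(df_x)<n/2$ is
proved, and claimed, for odd $n$ only.

\bigskip

The factor two in Thm.\ \ref{main2} comes from additive degenerations. For
compactified Jacobians a node and a cusp both lower $r$ by one, but they raise
$w$ by one and by two, respectively. The connectedness theorem forces $w$ to
jump and does not control which of the two happens. By Thm.\ \ref{main}, the
full statement $\dim B_m=n-m$ for arbitrary deformation type would follow from
the expected positivity of the Fujiki constants of Chern classes \cite{BS}.

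\end{document}
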